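\documentclass[letterpaper]{article}

\usepackage{times}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A Greedy Proof of Proportionality up to the Maximin Item}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the division of indivisible goods under \emph{proportionality up to the maximin item} (PROPm). Baklanov, Garimidi, Gkatzelis, and Schoepflin introduced this notion and proved by case analysis that it can be satisfied for up to five agents with additive valuations. Later proofs cover any number of agents, using recursive decompositions or matching theory. We prove the result for any number of agents from one greedy rule and one invariant. The rule repeatedly hands out an inclusion-minimal bundle that satisfies some remaining agent, given the bundles already handed out. The proof takes less than a page and relies on no earlier result. The same rule runs in polynomial time for additive valuations, and also proves existence for monotone subadditive ones.
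\end{abstract}

\section{Introduction}

Suppose that a set $M$ of indivisible goods is to be shared among $n$ agents, each of whom values a bundle at the sum of her values for its items. \emph{Proportionality} asks that every agent obtain a $1/n$ fraction of her value for $M$. This can always be arranged when the goods are divisible~\cite{Steinhaus}, but it fails as soon as two agents must share one indivisible good.

A standard response is to let each agent fall short by the value of one item that she did not receive. If this is her best such item, the resulting notion, PROP1, can always be satisfied~\cite{CFS}. If it is her worst, the resulting notion, PROPx, sometimes cannot~\cite{AMS}. Baklanov et al.~\cite{BGGS1} proposed an intermediate choice, PROPm: the agent finds the worst item in each of the other bundles, and may fall short by the best of these. Their main theorem is that PROPm allocations exist whenever $n\le 5$.

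The difficulty is that an agent's allowance depends on how the goods are split among the \emph{other} agents, a dependence that was viewed in~\cite{BGGS1} as an obstacle to greedy methods. In this paper, we show that a greedy method nevertheless works, for every $n$. It suffices for each agent to count only the bundles handed out before her own.

\section{Additional Related Work}

We know of three earlier proofs of the five-agent theorem. The original one~\cite{BGGS1} has one agent cut the goods into ``close-to-proportional'' bundles, and then distinguishes cases according to the other agents' values for unions of these bundles. It needs four cases for $n=4$ and ten more for $n=5$. The same authors later gave a polynomial-time algorithm for all $n$~\cite{BGGS2}. There a divider cuts the sorted goods into $n$ bundles, and the other agents are grouped into sub-problems that are solved recursively. The groups are found by shifting agents along paths in an auxiliary graph and by merging sub-problems. Finally, Kobayashi and Mahara~\cite{KM} proved existence for the stronger notion PROPavg, in which the allowance is the average of the worst items' values. Their existence proof starts from the EFx-with-charity theorem of~\cite{CKMS}, which their polynomial-time version replaces by a recursion. It then moves items one at a time while maintaining a perfect matching through Hall's theorem.

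PROPm also follows from envy-freeness up to any item (EFx). Complete EFx allocations exist for three agents~\cite{CGM}, and a recent preprint reports the same for four~\cite{EFX4}, but these results do not reach five.

Our procedure is a discrete form of the Banach--Knaster last-diminisher method~\cite{Steinhaus}. We borrow the device of choosing a set that is minimal among those wanted by \emph{some} agent from Chaudhury et al.~\cite{CKMS}, who apply it to envy. Li et al.~\cite{LSW} use minimal sets worth half of an agent's value to obtain PROPm orientations of multigraphs. Related moving-knife procedures for indivisible goods achieve proportionality up to $n-1$ items~\cite{SS}, or use thresholds lowered in advance according to the most valuable item~\cite{Suksompong}. What we add is a threshold that drops as bundles are handed out, together with the invariant that it maintains. We are not aware of an earlier use of this argument.

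\section{Our Results}

Our main result is a short proof that PROPm allocations exist for any number of agents with additive valuations (Theorem~\ref{thm:main}). The statement is due to~\cite{BGGS2} and contains the main theorem of~\cite{BGGS1}, so the contribution is the proof. It consists of Observation~\ref{obs:safe}, Lemma~\ref{lem:minimal}, and the subtraction of one inequality from another. It needs no divider, no preprocessing of large items, no graph or matching, and no case analysis over the agents' preferences.

Section~\ref{sec:extensions}, which the main proof does not use, records two by-products. The allocation of $m$ items can be computed with $O(n^2m)$ arithmetic operations, and the procedure extends to all monotone valuations once the proportional share is replaced by the minimax share.

\section{Preliminaries}

There are $n\ge 1$ agents, forming a set $N$, and $m$ items, forming a set $M$. Item $j$ is worth $v_{ij}\ge 0$ to agent $i$, and a set $S\subseteq M$ is worth $v_i(S)=\sum_{j\in S}v_{ij}$. We write $p_i=v_i(M)/n$ for the proportional share of $i$; under the normalization of~\cite{BGGS1} it equals $1/n$. For nonempty $S$ let $m_i(S)=\min_{j\in S}v_{ij}$, and let $m_i(\emptyset)=0$. These are the most demanding conventions: a bundle gives $i$ no allowance if it is empty or contains an item worthless to her.

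An \emph{allocation} $X=(X_1,\dots,X_n)$ partitions all of $M$ into possibly empty bundles, one for each agent. Agent $i$ is \emph{PROPm satisfied} by $X$ if
\[
v_i(X_i)+d_i(X)\ge p_i,\qquad\text{where } d_i(X)=\max_{k\ne i} m_i(X_k),
\]
and $X$ is \emph{PROPm} if this holds for all $i$. A maximum over no bundles is $0$.

\section{Initial Observations}\label{sec:observations}

A first attempt is to repeatedly hand out a minimal bundle that gives some remaining agent her full proportional share. This fails for three agents and four items, each worth $1$ to everyone. The share is $4/3$, so the first two agents take two items each, and the third is left with $v_i(X_i)+d_i(X)=0+1<4/3$. However, the second agent took more than she needed. The first bundle had already guaranteed her an allowance of $1$, so one item would have sufficed. Taking this into account is the only repair required.

Consider a process in which agents leave one at a time, each with a bundle that is never changed afterwards. At any stage, let $W$ be the set of \emph{waiting} agents and $R$ the set of remaining items. The \emph{credit} of a waiting agent $i$ is
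\[
c_i=\max_{k\in N\setminus W} m_i(X_k).
\]
She \emph{accepts} a set $S\subseteq R$ if $v_i(S)+c_i\ge p_i$, and \emph{rejects} it otherwise.

\begin{observation}\label{obs:safe}
An agent who leaves with a set that she accepts is PROPm satisfied by the final allocation $X$.
\end{observation}
\begin{proof}
The bundles defining $c_i$ belong to other agents in $X$, so $d_i(X)\ge c_i$.
\end{proof}

Call $S\subseteq R$ a \emph{minimal accepted set} if some waiting agent accepts $S$ and no waiting agent accepts a proper subset of $S$. Such a set may be worth more than $p_i$ to an agent $i$ who stays behind, but the rise in her credit covers the excess.

\begin{lemma}\label{lem:minimal}
Let $S$ be a minimal accepted set, let $i\in W$, and let $c_i'=\max\{c_i,m_i(S)\}$. Then
\begin{equation}\label{eq:step}
v_i(S)+c_i\le p_i+c_i'.
\end{equation}
\end{lemma}
\begin{proof}
For $S=\emptyset$ this says $0\le p_i$. Otherwise, $i$ rejects the set obtained from $S$ by deleting an item that she values least. Hence $v_i(S)-m_i(S)+c_i<p_i$, and \eqref{eq:step} follows because $m_i(S)\le c_i'$.
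\end{proof}

\section{PROPm Allocations for $n$-Agent Instances}

\begin{theorem}\label{thm:main}
For every $n\ge 1$, any instance with $n$ agents and nonnegative additive valuations admits a PROPm allocation.
\end{theorem}
\begin{proof}
Start with $W=N$ and $R=M$, and apply the following rule.
\begin{quote}
While at least two agents are waiting, give a minimal accepted set to a waiting agent who accepts it, and let her leave. Give the last agent all remaining items.
\end{quote}
We claim that at every stage
\begin{equation}\label{eq:invariant}
v_i(R)+c_i\ge |W|\,p_i\qquad\text{for all } i\in W.
\end{equation}
At the start, \eqref{eq:invariant} holds with equality. Whenever it holds, every waiting agent accepts $R$, so a minimal accepted set exists. When such a set $S$ is handed out, the credit of each agent $i$ who stays becomes $c_i'=\max\{c_i,m_i(S)\}$. Subtracting \eqref{eq:step} from \eqref{eq:invariant} gives
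\[
v_i(R\setminus S)+c_i'\ge (|W|-1)\,p_i,
\]
which is \eqref{eq:invariant} for the next stage.

The procedure therefore runs to the end, and by \eqref{eq:invariant} the last agent accepts the remaining items. All of $M$ is allocated and every agent leaves with a set that she accepts, so the allocation is PROPm by Observation~\ref{obs:safe}.
\end{proof}

\section{Extensions}\label{sec:extensions}

We first note that minimal accepted sets are easy to find.

\begin{observation}
For $m\ge 1$, the procedure of Theorem~\ref{thm:main} can be carried out with $O(n^2m)$ arithmetic operations and comparisons.
\end{observation}
\begin{proof}
In each round, start from $S=R$ and examine every item $j\in R$ once, deleting it if some waiting agent accepts $S\setminus\{j\}$. The current set is always accepted by someone. Suppose that some waiting agent accepts a proper subset $T$ of the final set, and let $j$ be a surviving item outside $T$. When $j$ was examined, $S\setminus\{j\}$ contained $T$ and so was accepted, which contradicts the survival of $j$. The final set is thus a minimal accepted set. If we maintain the values $v_i(S)$, each round costs $O(nm)$ operations, including the update of the credits.
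\end{proof}

Now let each $v_i$ be any \emph{monotone} set function, so that $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. The \emph{minimax share}~\cite{BL} of agent $i$ is
\[
\mu_i=\min_{(P_1,\dots,P_n)}\ \max_{k}\ v_i(P_k),
\]
where the minimum is over partitions of $M$ into $n$ possibly empty parts. Bogomolnaia and Moulin~\cite{BM} study this benchmark for divisible resources. If $v_i$ is subadditive, meaning that $v_i(S\cup T)\le v_i(S)+v_i(T)$, then $\mu_i\ge v_i(M)/n$. The next theorem therefore strengthens Theorem~\ref{thm:main}. It also gives a PROPm guarantee for monotone subadditive valuations, where PROP1 is known to be achievable~\cite{ACIS}.

\begin{theorem}\label{thm:monotone}
For monotone valuations there is an allocation $X$ such that, for every agent $i$, either $v_i(X_i)\ge\mu_i$, or some other agent has a nonempty bundle $X_k$ with $v_i(X_i\cup\{j\})\ge\mu_i$ for all $j\in X_k$.
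\end{theorem}
\begin{proof}
Say now that a waiting agent $i$ accepts $S\subseteq R$ if $v_i(S)\ge\mu_i$, or if some nonempty bundle $B$ already handed out satisfies $v_i(S\cup\{j\})\ge\mu_i$ for all $j\in B$. Apply the same rule. As before, it suffices to show that at every stage each waiting agent accepts $R$.

Suppose that a waiting agent $i$ rejects $R$. Let $B_1,\dots,B_t$ be the nonempty bundles handed out so far, in order, so that $0\le t\le n-1$. Put $T_{t+1}=R$, and do the following for $s=t,t-1,\dots,1$. Agent $i$ rejected $T_{s+1}$ at a stage when $B_s$ had already been handed out, so some $j_s\in B_s$ satisfies $v_i(T_{s+1}\cup\{j_s\})<\mu_i$. Put $T_s=B_s\setminus\{j_s\}$. By the minimality of $B_s$, agent $i$ rejected $T_s$ at the stage when $B_s$ was chosen, so the construction can continue.

At the end we also have $v_i(T_1)<\mu_i$, because $i$ rejected $T_1$. The sets
\[
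T_1,\quad T_2\cup\{j_1\},\quad\dots,\quad T_{t+1}\cup\{j_t\}
\]
thus partition $M$ into at most $n$ parts, each worth less than $\mu_i$ to $i$. By monotonicity the empty set is also worth less than $\mu_i$. Adding empty parts until there are $n$ contradicts the definition of $\mu_i$.
\end{proof}

\section{Conclusion}

The existence of PROPm allocations comes down to one fact: a minimal accepted set costs each waiting agent at most her proportional share plus the rise in her credit. The argument does not recover the stronger PROPavg theorem of~\cite{KM}. In an example from that paper, three identical agents value four items at $10,7,7,6$. Our rule may hand out the first item, then the empty set, and then the rest. This is PROPm, but the second agent's average allowance is $(10+6)/2=8$, below her share of $10$. It would be interesting to know whether a different definition of credit gives an equally short proof for PROPavg, or reaches the average-EFx notion proposed in~\cite{BGGS1}.

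\end{document}
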